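\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\id}{\mathrm{I}\Delta_0}
\newcommand{\is}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\bs}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\bminus}[1]{\mathrm{B}\Sigma_{#1}^{-}}
\newcommand{\bone}[1]{\mathrm{B}_s\Sigma_{#1}}
\newcommand{\btwo}[1]{\mathrm{B}_s^2\Sigma_{#1}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Parameter-Free Collection in One and Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The parameter-free collection scheme $\bminus n$ bounds the witnesses of a $\Sigma_n$-formula on initial segments, provided that witnesses exist everywhere. In 1988, Kaye, Paris and Dimitracopoulos asked whether the scheme becomes stronger if witnesses are only required to exist on the segment in question. We show that it does not for any $n\geq 2$, and that it does not for $n=1$ in the presence of exponentiation, of $\Omega_1$, or of much weaker growth axioms. Some growth axiom is necessary if the hierarchy of bounded formulas collapses. The question has also been posed with tuples of bounded variables. We show that this version has the opposite answer for every $n\geq 1$, and that two variables suffice.
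\end{abstract}

\section{Introduction}

The usual fragments of Peano arithmetic ($\pa$) are obtained by limiting the quantifier complexity of induction or collection. A finer classification arises if one also forbids parameters. This makes a scheme sensitive to its formulation, since the routine translations between its variants tend to introduce parameters.

Collection is the basic example. Given a formula $\theta(x,y)$, it concludes that the witnesses $y$ for all $x<t$ can be found below a common bound. As its hypothesis we may take either that every $x$ has a witness, or merely that every $x<t$ has one. With parameters there is no difference, as we can replace $\theta$ by $x\geq t\vee\theta$. Without them, the first choice gives the theory $\bminus n$ of Kaye, Paris and Dimitracopoulos~\cite{KPD}, and the second gives an apparently stronger theory $\bone n$. Whether the two coincide was left open in \cite[p.~1097]{KPD}.

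The question was raised again by Cord\'on-Franco et al., and more recently by Kurahashi and Minami~\cite[Section~2.1]{KM}, who recount its history. They allow $x$ and $t$ to be tuples, and they characterize each of the two schemes in terms of cofinal extensions. The characterizations do not decide whether the schemes are equivalent.

It turns out that the number of variables matters. Our first result is that, with a single bounded variable, $\bminus n$ proves $\bone n$ for all $n\geq 2$. The same holds for $n=1$ if $x^{\log x}$ is total, or even $x^{\log^* x}$. The proof codes the history of a failure of collection by numbers of bounded size. Codes of this kind were used by Slaman~\cite{Slaman} to derive $\Sigma_n$-collection from $\Delta_n$-induction, and our growth axioms are modelled on Thapen's refinement of that result~\cite{Thapen}. The additional difficulty here is to recognize such a history without mentioning the place where collection fails.

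Our second result is that, for every $n\geq1$, the theory $\bminus n+\exp$ does not prove the stronger scheme with two bounded variables. This answers the question as formulated in \cite{KM} at all levels.

One case remains, namely one variable, $n=1$ and no growth axiom, and we settle it only conditionally. We show that the equivalence fails there if the hierarchy of bounded formulas collapses. An unconditional answer in either direction would solve a long-standing problem about bounded arithmetic.

\section{Preliminaries}

We work in the language $\{0,1,+,\cdot,<\}$ and refer to \cite{HP,Kaye} for the classes $\Delta_0$, $\Sigma_n$, $\Pi_n$ and the theories $\id=\is 0$, $\is n$ and $\bs n$. Throughout, $n\geq 1$. The class $\Delta_0(\Sigma_{n-1})$ is the closure of $\Sigma_{n-1}$ under connectives and bounded quantifiers. Tuples of fixed length are coded by a polynomial pairing function $\la\cdot,\cdot\ra$.

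\begin{definition}
The theory $\bminus n$ extends $\id$ by the sentences
\[\forall x\,\exists y\ \theta(x,y)\to\forall t\,\exists v\,\forall x{<}t\,\exists y{<}v\ \theta(x,y),\]
and the theory $\bone n$ extends $\id$ by the sentences
\[\forall t\,\big(\forall x{<}t\,\exists y\ \theta(x,y)\to\exists v\,\forall x{<}t\,\exists y{<}v\ \theta(x,y)\big).\]
In both cases $\theta$ ranges over the $\Sigma_n$-formulas with no free variables other than those shown. The theory $\btwo n$ is defined like $\bone n$, for formulas $\theta(x_1,x_2,y)$, with $\forall t_1\forall t_2$ in place of $\forall t$ and $\forall x_1{<}t_1\,\forall x_2{<}t_2$ in place of $\forall x{<}t$.
\end{definition}

Clearly $\bs n\vdash\btwo n\vdash\bone n\vdash\bminus n$. Pairing $y$ with the leading existential variables of $\theta$ shows that in each scheme it is enough to consider $\theta\in\Pi_{n-1}$. Pairing also shows that $\bminus n$ is unchanged if $x$ is allowed to be a tuple. The scheme $\mathbf{Coll}^-(\Sigma_n)$ of \cite{KM} is the second scheme for tuples of arbitrary length, so over $\id$ it includes $\btwo n$.

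We will use the following known facts. The first is \cite[Proposition~1.2]{KPD}; for the others see \cite{PK}, \cite[Chapters~I and~IV]{HP} and \cite[Chapter~10]{Kaye}.

\begin{proposition}\label{facts}\
\begin{enumerate}[label=(\roman*)]
\item $\bminus n\vdash\is{n-1}$.
\item $\is{n-1}$ proves induction for $\Delta_0(\Sigma_{n-1})$-formulas. Over $\is{n-1}$, each such formula is equivalent to a $\Sigma_n$-formula with the same free variables, and $\Pi_{n-1}$ is closed under bounded quantification.
\item If $K$ is a proper initial segment of $N\models\pa$ and $K\prec_{\Sigma_{n-1}}N$, then $K\models\bs n$.
\item There is a $\Sigma_n$-formula $D_n(e,x)$ such that, provably in $\is{n-1}+\exp$, each $e$ has at most one $x$ with $D_n(e,x)$. Moreover, for each $\Sigma_n$-formula $\psi(x,p)$ there is $k\in\N$ for which this theory proves
\[\exists x\,\psi(x,p)\to\exists x\,\big(D_n(\la k,p\ra,x)\wedge\psi(x,p)\big).\]
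\end{enumerate}
\end{proposition}

The formula $D_n$ uses a partial truth definition to select the first coordinate of the least tuple satisfying the $\Pi_{n-1}$-matrix of $\psi$. If $D_n(e,x)$ holds, we call $x$ the \emph{$D_n$-value} of $e$.

The graph of exponentiation has a $\Delta_0$-definition whose basic properties are provable in $\id$ \cite[Section~V.3]{HP}. For $b\geq2$, the $j$-th \emph{digit} of $w$ in base $b$ is $\lfloor w/b^j\rfloor\bmod b$ if $b^j\leq w$, and is $0$ otherwise. Let $X(b,c,w)$ be the set of these digits for $j\leq c$. It is a nonempty subset of $[0,b)$, and membership in it is $\Delta_0$.

\begin{lemma}\label{coding}
In a model of $\is{n-1}$, let $b\geq 2$ and let $h\colon[0,c]\to[0,b)$ have a $\Delta_0(\Sigma_{n-1})$ graph, possibly with parameters. If $b^{c+1}$ exists, then the range of $h$ is $X(b,c,w)$ for some $w<b^{c+1}$.
\end{lemma}
\begin{proof}
By induction on $i\leq c$, there is $w<b^{i+1}$ whose $j$-th digit is $h(j)$ for all $j\leq i$. The new quantifiers are bounded by $b^{c+1}$, so Proposition~\ref{facts}(ii) applies.
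\qed\end{proof}

Both of our separations will use the next lemma to produce models of $\bminus n$. Say that $P\subseteq K$ is \emph{$n$-witnessing} if every parameter-free $\Pi_n$-formula $\pi(x)$ that has a solution in $K$ has one in $P$. Every $K$ has a countable $n$-witnessing subset.

\begin{lemma}\label{transfer}
If $K\models\bs n$ and $M\prec_{\Sigma_n}K$ is $n$-witnessing, then $M\models\bminus n$.
\end{lemma}
\begin{proof}
We have $M\models\id$, as this theory is $\Pi_1$-axiomatizable. Let $\theta\in\Pi_{n-1}$ be parameter-free with $M\models\forall x\exists y\,\theta$. The same sentence holds in $K$, since otherwise $\forall y\,\neg\theta(x,y)$ would have a solution in $M$. Given $t\in M$, we obtain $K\models\exists v\,\forall x{<}t\,\exists y{<}v\,\theta$. In $K$ this is equivalent to a $\Sigma_n$-statement, so $v$ can be chosen in $M$. For each $x<t$ in $M$, the $\Sigma_n$-statement $\exists y\,(y<v\wedge\theta(x,y))$ then passes from $K$ to $M$.
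\qed\end{proof}

\section{Collection in One Variable}

We begin by defining our growth axioms. Put
\[G_0(j):=2j,\qquad G_{k+1}(0):=1,\qquad G_{k+1}(j+1):=G_k(G_{k+1}(j)).\]
Thus $G_1(j)=2^j$, and $G_2(j)$ is a tower of $j$ twos. For each $k\in\N$ the graph of $G_k$ has a $\Delta_0$-definition, since for $k\geq 2$ the sequence of values leading up to $G_k(j)$ has a code polynomial in $G_k(j)$. Provably in $\id$, it defines a strictly increasing function on an initial segment which satisfies the above recursion, one side being defined whenever the other is.

\begin{definition}
Let $\lambda_k(x)$ be the least $j$ for which there is no $u<x$ with $G_k(j)=u$. The axiom $\gr_k$ states that $x^{\lambda_k(x)}$ exists for all $x\geq2$.
\end{definition}

Over $\id$, the axiom $\gr_0$ is equivalent to $\exp$, the axiom $\gr_1$ to $\Omega_1$, and $\gr_2$ to the totality of $x^{\log^*x}$. The goal of this section is the following.

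\begin{theorem}\label{positive}\
\begin{enumerate}
\item For $n\geq2$, the theories $\bminus n$ and $\bone n$ are equivalent.
\item For every $k\in\N$, the theories $\bminus1+\gr_k$ and $\bone1+\gr_k$ are equivalent.
\end{enumerate}
\end{theorem}

For the rest of the section we fix $M\models\bminus n$ in which $\bone n$ fails, and we investigate what $M$ must look like. There are a parameter-free $\theta\in\Pi_{n-1}$ and $t\in M$ such that, writing
\[W_z:=\{x:\exists y{<}z\ \theta(x,y)\},\]
each $x<t$ belongs to some $W_z$, but no $W_z$ includes $[0,t)$. Note that $t$ is nonstandard. We think of $W_z$ as stage $z$ of an enumeration.

\subsection{Records}

The \emph{record} at stage $z$ is the least number $m(z)$ outside $W_z$. It exists by Proposition~\ref{facts}. The function $m$ is non-decreasing, its values are below $t$, and its graph is $\Delta_0(\Sigma_{n-1})$ without parameters.

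We will test whether a coded set behaves like a set of records. To keep codes small, we allow the test to be run only at some of the stages. A \emph{schedule} is a parameter-free $\Delta_0$-formula $Z(b,z)$ such that, for every $b>t$, the set $\{z:Z(b,z)\}$ is unbounded in $M$. Given a schedule, put
\[R_v:=\{m(z):z<v\text{ and }Z(t,z)\}\cup\{m(v)\}.\]

\begin{lemma}\label{records}
Let $Z$ be a schedule and let $c\in M$ be such that $t^{c+1}$ exists. Then there is $v\in M$ such that $R_v\neq X(t,c,w)$ for all $w<t^{c+1}$.
\end{lemma}
\begin{proof}
Let $S(u,z)$ state that $u=\la b,d,w\ra$ with $b\geq2$, and that the set $X=X(b,d,w)$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\max X\notin W_z$;
\item if $Z(b,z)$, then some $s\in X$ is the least number outside $W_z$, and no element of $X$ greater than $s$ belongs to $W_z$.
\end{enumerate}
This is a $\Delta_0(\Sigma_{n-1})$-formula in which neither $t$ nor $c$ occurs.

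We claim that $M\models\forall u\,\exists z\,\neg S(u,z)$. Suppose instead that $u=\la b,d,w\ra$ satisfies $S(u,z)$ for all $z$, and consider two cases.
\begin{enumerate}
\item ($b\leq t$). Then $\max X<t$, so $\max X$ belongs to some $W_z$. This contradicts~(a).
\item ($b>t$). There are arbitrarily large $z$ with $Z(b,z)$, and for each of them (b) gives $m(z)\in X\cap[0,t)$. In particular this set is nonempty, so it has a greatest element $r$. As $r<t$, we may choose $z$ with $Z(b,z)$ and $r\in W_z$. Now $r\neq m(z)$, because $m(z)\notin W_z$, and $r>m(z)$ is excluded by (b). Hence $r<m(z)$, which contradicts the maximality of $r$.
\end{enumerate}

By the claim and Proposition~\ref{facts}(ii), we may apply $\bminus n$ to $\neg S$. We obtain $v$ such that
\begin{equation}\label{refuted}
\forall w{<}t^{c+1}\ \exists z{<}v\ \neg S(\la t,c,w\ra,z).
\end{equation}
Suppose that $R_v=X(t,c,w)$ with $w<t^{c+1}$, and let $z<v$. The greatest element of $R_v$ is $m(v)$, which lies outside $W_v\supseteq W_z$, so (a) holds. If $Z(t,z)$, then $m(z)\in R_v$. Any greater element of $R_v$ has the form $m(z')$ with $z'>z$, and so lies outside $W_{z'}\supseteq W_z$. Thus (b) holds as well. We have shown $S(\la t,c,w\ra,z)$ for all $z<v$, contrary to \eqref{refuted}.
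\qed\end{proof}

\begin{corollary}\label{noexp}
The number $t^t$ does not exist in $M$.
\end{corollary}
\begin{proof}
Suppose that it does. Let $Z$ be identically true and $c:=t-1$. For any $v$, define $h(j):=j$ if $j\in R_v$ and $h(j):=m(v)$ otherwise, for $j\leq c$. The range of $h$ is $R_v$, so Lemma~\ref{coding} contradicts Lemma~\ref{records}.
\qed\end{proof}

For $n\geq2$ we have $\bminus n\vdash\is1\vdash\exp$. Hence no such $M$ exists, and the first item of Theorem~\ref{positive} is proved.

\subsection{Sparse schedules}

Assume now that $n=1$. For $b\geq2$, let $C_b:=\{e\in M:b^e\text{ exists}\}$, and write $C:=C_t$. Each $C_b$ is an initial segment closed under addition. By Corollary~\ref{noexp}, $t\notin C$. The idea is that closure of $C$ under a function provides a sparse schedule, and Lemma~\ref{records} then forces closure under the iterate of that function.

\begin{lemma}\label{closure}
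For every $k\in\N$ and $c\in C$, the value $G_k(c)$ exists and belongs to $C$.
\end{lemma}
\begin{proof}
We use external induction on $k$, the case $k=0$ being clear. Assume that $C$ is closed under $G_0,\ldots,G_k$.

We first check that $C_b$ is closed under $G_k$ for every $b>t$. For $k=0$ this is immediate. For $k\geq1$, the segment $C$ is closed under $j\mapsto 2^j$ and therefore under multiplication. By $\Delta_0$-induction there is a greatest power of $t$ below $b$, so $b\leq t^e$ for some $e\in C$. It follows that $C_b=C$.

Let $Z(b,z)$ state that $z=b^{G_{k+1}(j)}$ for some $j\leq z$. To see that this is a schedule, let $b>t$ and $v\geq b$. Take the greatest $j$ with $b^{G_{k+1}(j)}\leq v$. Then $G_{k+1}(j)\in C_b$, hence $G_{k+1}(j+1)\in C_b$. So $b^{G_{k+1}(j+1)}$ exists, and it exceeds $v$.

Now suppose that $c\in C$ and that $G_{k+1}(c)$ is undefined or lies outside $C$. Then the stage $z_j:=t^{G_{k+1}(j)}$ can exist only for $j<c$. Given $v$, define for $j\leq c$
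\[h(j):=\begin{cases}m(z_j)&\text{if $z_j$ exists and $z_j<v$,}\\ m(v)&\text{otherwise.}\end{cases}\]
The graph of $h$ is $\Delta_0$ with parameters, and its range is $R_v$. Since $t^{c+1}$ exists, Lemma~\ref{coding} again contradicts Lemma~\ref{records}.
\qed\end{proof}

We can now prove the second item of Theorem~\ref{positive}. If $M\models\gr_k$, then $\lambda_k(t)\in C$. By Lemma~\ref{closure}, $G_k(\lambda_k(t))$ exists and belongs to $C$, and by the definition of $\lambda_k$ it is at least $t$. Hence $t\in C$, a contradiction.

\section{Collection in Two Variables}

The argument above uses the fact that any two initial segments are comparable under inclusion. Rectangles need not be, and in two variables the conclusion fails.

\begin{theorem}\label{two}
For every $n\geq1$, $\bminus n+\exp\nvdash\btwo n$.
\end{theorem}

As in Paris and Kirby's proof that $\is{n-1}\nvdash\bs n$ \cite{PK}, we will take a model in which every element is definable from parameters below some $b$, and appeal to the pigeonhole principle. The first bounded variable will take over the role of the parameter $b$. For this we need a definable cofinal sequence which can be indexed backwards.

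\subsection{The ambient model}

Let $N$ be an $\omega_1$-saturated model of $\pa+\neg\mathrm{Con}(\pa)$. Writing $\neg\mathrm{Con}(\pa)$ as $\exists x\,\delta(x)$ with $\delta\in\Delta_0$, let $c$ be the least solution of $\delta$. Then $c$ is nonstandard and has a parameter-free $\Delta_0$-definition.

For $n=1$ put $H(x):=2^x$. For $n\geq2$, let $H(x)$ be the least $v\geq2^x$ which is an upper bound for the $D_{n-1}$-values of all $e\leq x$. In either case $H$ is total in $N$ and has a parameter-free $\Delta_0(\Sigma_{n-1})$ graph. Define in $N$ the sequence $b_0:=c$, $b_{i+1}:=H(b_i)$, and set
\[I:=\{i<c:c-i\text{ is nonstandard}\},\qquad K:=\{x\in N:x<b_i\text{ for some }i\in I\}.\]

\begin{lemma}\label{ambient}\
\begin{enumerate}[label=(\roman*)]
\item $K\prec_{\Sigma_{n-1}}N$ and $K\models\bs n+\exp$.
\item There is a parameter-free $\Sigma_n$-formula $B(i,y)$ such that, for $i,y\in K$, we have $K\models B(i,y)$ if and only if $y=b_i$.
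\item Every countable subset of $K$ lies below $b_j$ for some $j\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $I$ is closed under successor, $K$ is closed under $H$. It is therefore closed under exponentiation and, for $n\geq2$, under taking $D_{n-1}$-values in $N$. The Tarski--Vaught test gives $K\prec_{\Sigma_{n-1}}N$. As $b_c\notin K$, Proposition~\ref{facts}(iii) applies.

(ii) Let $B(i,y)$ state that there is a sequence of length $i+1$ which starts with $c$, ends with $y$, and proceeds by applications of $H$. Using the definition of $c$ and Proposition~\ref{facts}(ii), we can write this as a parameter-free $\Sigma_n$-formula. By (i), $\Delta_0(\Sigma_{n-1})$-formulas are absolute between $K$ and $N$. If $b_i\in K$, then the code of $b_0,\ldots,b_i$ is in $K$ as well, since $K$ is closed under exponentiation. These two observations give the equivalence.

(iii) By saturation, every countable set of nonstandard elements has a nonstandard lower bound. Hence every countable subset of $I$ is bounded in $I$.
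\qed\end{proof}

\subsection{From definability to a failure of collection}

By Lemma~\ref{ambient}(iii), choose $j\in I$ such that $[0,b_j)$ is $n$-witnessing in $K$. Let
\[P:=\{x:x<b_j^{\,r}\text{ for some }r\in\N\},\qquad b:=b_{j+1},\qquad a:=c-(j+1).\]
The set $P$ is closed under pairing and lies below $b$. Let $M$ be the set of $D_n$-values, computed in $K$, of the elements of $P$.

\begin{lemma}
We have $P\subseteq M\prec_{\Sigma_n}K$ and $M\models\bminus n+\exp$. Moreover, $a,b\in M$.
\end{lemma}
\begin{proof}
Proposition~\ref{facts}(iv), applied to $x=p$, gives $P\subseteq M$. Suppose that $K\models\exists x\,\psi(x,x_1,\ldots,x_r)$, where $\psi\in\Sigma_n$ and $x_l$ is the value of $e_l\in P$. Apply the same item to
\[\exists x_1\ldots\exists x_r\,\Big(\bigwedge_l D_n(e_l,x_l)\wedge\psi(x,x_1,\ldots,x_r)\Big),\]
with $p=\la e_1,\ldots,e_r\ra$, to find a witness $x$ in $M$. Thus $M$ is a $\Sigma_n$-elementary substructure of $K$ and is closed under exponentiation. By Lemma~\ref{transfer}, $M\models\bminus n$. Finally, $a$ and $j+1$ belong to $P$, and $b$ is defined by $B(j+1,y)$.
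\qed\end{proof}

Now we prove Theorem~\ref{two}. Consider the formula
\[\varphi(x_1,x_2):=\exists i\,\exists u\,\exists e\ \big(i+x_1\leq c\wedge B(i,u)\wedge e<u\wedge D_n(e,x_2)\big).\]
After eliminating $c$ by its definition, we may write $\varphi$ as $\exists y\,\theta(x_1,x_2,y)$, where $\theta\in\Pi_{n-1}$ is parameter-free.

Let $x_1\leq a$ and $x_2\leq b$ be elements of $M$. Then $x_2$ is the value of some $e\in P$, and taking $i=j+1$ and $u=b$ shows that $K\models\varphi(x_1,x_2)$. Hence $M\models\varphi(x_1,x_2)$. If $M$ satisfied $\btwo n$, there would therefore be $v\in M$ with
\[M\models\forall x_2{\leq}b\ \exists y{<}v\ \theta(a,x_2,y).\]
Both $M$ and $K$ satisfy $\is{n-1}$, over which this statement is $\Pi_{n-1}$, so it holds in $K$. But $i+a\leq c$ implies $b_i\leq b$. So every $x_2\leq b$ in $K$ is the $D_n$-value of some $e<b$.

Since $K$ is a $\Sigma_{n-1}$-elementary initial segment of $N$, the same is true in $N$. Each $e$ has at most one value, so this contradicts the pigeonhole principle in $N$. We conclude that $M\nvDash\btwo n$.

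\section{Collection without Growth Axioms}

We return to one variable and ask whether $\gr_k$ can be dropped from Theorem~\ref{positive}. We say that \emph{the bounded hierarchy collapses} if there is $r$ such that every $\Delta_0$-formula is equivalent in $\N$ to one consisting of $r$ alternating blocks of bounded quantifiers followed by an open formula.

\begin{theorem}\label{conditional}
If the bounded hierarchy collapses, then $\bminus1\nvdash\bone1$.
\end{theorem}

Assume the collapse throughout this section. It provides a $\Delta_0$-formula $\sigma(e,s,z)$ such that every $\Delta_0$-formula $\varphi(s)$ has a \emph{correct index} $e\in\N$, meaning that
\[\N\models\forall s\ \forall z{\geq}(s+2)^e\ \big(\varphi(s)\leftrightarrow\sigma(e,s,z)\big).\]
Indeed, let $e$ code a formula with $r$ blocks together with a sufficiently large exponent. The formula $\sigma$ uses one quantifier below $z$ for each block, and further quantifiers below $z$ for the computations that evaluate the bounds and the matrix. For a fixed formula, all of these objects have codes polynomial in $s$. The use of such truth definitions to refute $\bs1$ without exponentiation is due to Adamowicz, Ko{\l}odziejczyk and Paris~\cite{AKP}.

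Call the values of $G_2$ \emph{towers}. Let $N$ now be an $\omega_1$-saturated elementary extension of $\N$, and let $a=2^L$ be a nonstandard tower in $N$. Then $L$ is the preceding tower, and in particular a power of two. Put
\[K:=\{x\in N:x<a^k\text{ for some }k\in\N\}.\]
By Proposition~\ref{facts}(iii), $K\models\bs1$. We will design an enumeration in $K$ whose missing elements are hard to define, and then pass to a submodel which omits the smallest of them.

\subsection{A sequence of tests}

For $i\in\N$ and $s\in[a,2a)$, let
\[q_i:=a^{1/2^i},\qquad d_i:=a/q_i,\qquad r_i(s):=\lfloor(s-a)/d_i\rfloor.\]
The numbers $q_i$ and $d_i$ are powers of two, and we have
\[q_i=q_{i+1}^2,\qquad d_{i+1}\geq2d_i,\qquad r_i(s)<q_i,\qquad r_{i+1}(s)=\lfloor r_i(s)/q_{i+1}\rfloor.\]

Fix a computable enumeration $(\psi_i,k_i)_{i\in\N}$ of all pairs consisting of a $\Delta_0$-formula $\psi_i(s,x,\ell)$ and an integer $k_i\geq1$. Put $n_i:=2^{i+2}k_i$. Let $Y_i(x)$ be the set of those $s$ which, for some $\ell<L^{k_i}$, are the least solution of $\psi_i(s,x,\ell)$ in $[a,2a)$. In $N$, this set has at most $L^{k_i}$ elements.

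We thin out these sets with the polynomial hash functions of Wegman and Carter~\cite{WC}. An \emph{$i$-key} consists of a prime $p$ with $q_{i+1}<p<2q_{i+1}$ and a polynomial $f$ of degree less than $n_i$ with coefficients in $[0,p)$. It determines the function $h(r):=(f(r)\bmod p)\bmod q_{i+1}$. We say that $s$ \emph{fits} the key if
\[r_i(s)\bmod q_{i+1}=h(r_{i+1}(s)).\]
The key is \emph{good} if there is no $x<a^{k_i}$ for which $Y_i(x)$ contains $n_i$ elements that fit the key and have pairwise distinct values of $r_{i+1}$.

\begin{lemma}
For every $i\in\N$ there is a good $i$-key.
\end{lemma}
\begin{proof}
By elementarity, it suffices to prove this when $a$ is a sufficiently large standard tower. Fix $p$ by Bertrand's postulate and choose $f$ uniformly at random. The values of $f$ at $n_i$ distinct arguments below $q_{i+1}$ are independent and uniform modulo $p$. Each residue modulo $q_{i+1}$ has at most two representatives below $p$. Hence $n_i$ given elements with distinct values of $r_{i+1}$ all fit with probability at most $(2/q_{i+1})^{n_i}$. Since $q_{i+1}^{n_i}=a^{2k_i}$, the probability that the key is not good is at most
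\[a^{k_i}\cdot L^{k_in_i}\cdot(2/q_{i+1})^{n_i}=(2L^{k_i})^{n_i}/a^{k_i}.\]
This is less than $1$ for large $a=2^L$.
\qed\end{proof}

Let $h_i$ be the function given by the lexicographically least good $i$-key. We say that $s\in[a,2a)$ \emph{fails test $i$} if $r_{i+1}(s)=0$ or $s$ does not fit this key. For fixed $i$, all quantifiers in this definition are bounded by polynomials in $s$, and $a$ is $\Delta_0$-definable from $s$ as the greatest tower not exceeding it. So we can compute from $i$ a parameter-free $\Delta_0$-formula $T_i(s)$ which, for $s\in[a,2a)$, expresses that $s$ fails test $i$. Let $U_j$ be the set of $s\in[a,2a)$ that fail no test $i<j$, and let $U:=\bigcap_{j\in\N}U_j$.

\begin{lemma}\label{tests}\
\begin{enumerate}[label=(\roman*)]
\item For $j\geq1$, the set $U_j$ is nonempty and $a+d_j\leq\min U_j<a+2d_j$.
\item For $i\in\N$ and $x<a^{k_i}$, the set $Y_i(x)\cap U$ has fewer than $n_i$ elements.
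\end{enumerate}
\end{lemma}
\begin{proof}
An element $s\in[a,2a)$ belongs to $U_j$ exactly when, for all $i<j$,
\begin{equation}\label{recursion}
r_{i+1}(s)\neq0\quad\text{and}\quad r_i(s)=r_{i+1}(s)\,q_{i+1}+h_i(r_{i+1}(s)).
\end{equation}
In particular $r_j(s)\geq1$, that is, $s\geq a+d_j$. Conversely, starting from the value $r_j=1$ and applying the recursion downwards produces an element $s=a+r_0$ of $U_j$ with $s<a+2d_j$. This proves (i).

By \eqref{recursion}, an element $s$ of $U$ is determined by $r_{i+1}(s)$. All elements of $U$ fit a good $i$-key, so (ii) follows.
\qed\end{proof}

\subsection{From the tests to a model}

The collapse allows us to combine all the tests in a single formula.

\begin{lemma}\label{formula}
There is a parameter-free $\Delta_0$-formula $\theta(s,z)$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $s<2a$ and $s\notin U$, then $K\models\exists z\,\theta(s,z)$;
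\item if $j\in\N$, $s\in U_j$ and $z<a^j$, then $K\models\neg\theta(s,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation ``$e$ is not a correct index for $T_i$'' is computably enumerable. Define it in $\N$ by $\exists y\,\beta(e,i,y)$, with $\beta\in\Delta_0$. Let $\theta(s,z)$ be the disjunction of the following:
\begin{enumerate}[label=(\alph*)]
\item $2^s\leq z$;
\item there is no tower $a'$ with $a'\leq s<2a'$;
\item $\exists e,i{\leq}z\ \big((s+2)^{e+i+1}\leq z\wedge\forall y{\leq}z\,\neg\beta(e,i,y)\wedge\sigma(e,s,z)\big)$.
\end{enumerate}

(i) If $s<a$, then either (b) holds or $s<2L$. In the latter case (a) holds with $z=a^2$. If $s\geq a$, then $s$ fails some test $i\in\N$. Taking a correct index $e$ for $T_i$, we see that (c) holds with $z=(s+2)^{e+i+1}\in K$.

(ii) Here (a) and (b) are false. Suppose that $e$ and $i$ witness (c). Then $e+i+1<j$, so both are standard, while $z$ is nonstandard. Hence $\beta(e,i,y)$ fails for all standard $y$, and $e$ is correct for $T_i$. Since $\N\prec N$, we obtain $T_i(s)$, contrary to $s\in U_j$.
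\qed\end{proof}

Choose a countable $1$-witnessing set $P\subseteq K$ which contains $a^k$ for all $k\in\N$ and is closed under pairing. Let $M$ consist of the elements that are $\Sigma_1$-definable in $K$ with parameters from $P\cup[0,L]$. The least tuple satisfying a $\Delta_0$-formula is $\Delta_0$-definable from the same parameters, so $M\prec_{\Sigma_1}K$. By Lemma~\ref{transfer}, $M\models\bminus1$.

\begin{lemma}\label{countable}
The set $M\cap U$ is countable.
\end{lemma}
\begin{proof}
Let $s\in M\cap[a,2a)$. After coding tuples of parameters, $s$ is the unique solution in $K$ of some formula $\exists y\,\delta(s,p,\ell,y)$, where $\delta\in\Delta_0$, $p\in P$ and $\ell$ is below a standard power of $L$. Choose $k\in\N$ such that there is a witness $y<a^k$, and put $x:=\la p,a^k\ra\in P$. Take $i$ such that $\psi_i(s,x,\ell)$ is $\exists y{<}(x)_1\,\delta(s,(x)_0,\ell,y)$, and such that $x<a^{k_i}$ and $\ell<L^{k_i}$. Then $s\in Y_i(x)$. There are only countably many such pairs $(i,x)$, so Lemma~\ref{tests}(ii) gives the result.
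\qed\end{proof}

Now we prove Theorem~\ref{conditional}. Consider the following conditions on $\ell\leq L$:
\[2^\ell\geq2d_j\quad(j\in\N),\qquad\qquad a+2^\ell\leq u\quad(u\in M\cap U).\]
By Lemma~\ref{tests}(i), any finitely many of them are met by taking $2^\ell=d_j$ for a large standard $j$. By Lemma~\ref{countable} and saturation, some $\ell\leq L$ meets all of them. Put $t:=a+2^\ell$. Then $t\leq 2a$, and $t\in M$ since it is definable from $a$ and $\ell$.

No $s<t$ in $M$ belongs to $U$. Lemma~\ref{formula}(i) and $M\prec_{\Sigma_1}K$ therefore give
\[M\models\forall s{<}t\ \exists z\ \theta(s,z).\]
On the other hand, let $v\in M$ and choose a standard $j\geq 1$ with $v<a^j$. The least element of $U_j$ is below $a+2d_j\leq t$, so by Lemma~\ref{formula}(ii),
\[K\models\exists s{<}t\ \forall z{<}v\ \neg\theta(s,z).\]
This statement is $\Delta_0$, so it also holds in $M$. As $v$ was arbitrary, $M\nvDash\bone1$.

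\section{Concluding Remarks}

We have seen that the question of Kaye, Paris and Dimitracopoulos has different answers for one and for several bounded variables. For $n\geq2$, and for $n=1$ over any of the axioms $\gr_k$, the theories $\bminus n$ and $\bone n$ coincide and are strictly weaker than $\btwo n$. In particular, the bounded variables in the stronger form of parameter-free collection cannot be contracted to one.

For one variable over $\id$ alone, Theorem~\ref{conditional} gives only a conditional answer. By that theorem, a proof that $\bminus1\vdash\bone1$ would show that the bounded hierarchy does not collapse. By Theorem~\ref{positive}, a proof that $\bminus1\nvdash\bone1$ would produce a model of $\id+\neg\exp+\neg\bs1$. Whether such a model exists is a question of Wilkie and Paris~\cite{WP} which, to our knowledge, is still open; see also~\cite{AKP}. It would be interesting to know whether the existence of such a model already implies the separation, and whether the schemes with $2,3,\ldots$ bounded variables form a proper hierarchy.

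\begin{thebibliography}{10}

\bibitem{AKP}
Adamowicz, Z., Ko{\l}odziejczyk, L.A., Paris, J.B.: Truth definitions without exponentiation and the $\Sigma_1$ collection scheme. Journal of Symbolic Logic \textbf{77}(2), 649--655 (2012)

\bibitem{HP}
H\'ajek, P., Pudl\'ak, P.: Metamathematics of First-Order Arithmetic. Springer-Verlag, Berlin (1993)

\bibitem{Kaye}
Kaye, R.: Models of Peano Arithmetic. Oxford University Press, Oxford (1991)

\bibitem{KPD}
Kaye, R., Paris, J.B., Dimitracopoulos, C.: On parameter free induction schemas. Journal of Symbolic Logic \textbf{53}(4), 1082--1097 (1988)

\bibitem{KM}
Kurahashi, T., Minami, Y.: On collection schemes and Gaifman's splitting theorem. Mathematical Logic Quarterly \textbf{70}(4), 398--413 (2024)

\bibitem{PK}
Paris, J.B., Kirby, L.A.S.: $\Sigma_n$-collection schemas in arithmetic. In: Logic Colloquium '77, pp. 199--209. North-Holland, Amsterdam (1978)

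\bibitem{Slaman}
Slaman, T.A.: $\Sigma_n$-bounding and $\Delta_n$-induction. Proceedings of the American Mathematical Society \textbf{132}(8), 2449--2456 (2004)

\bibitem{Thapen}
Thapen, N.: A note on $\Delta_1$ induction and $\Sigma_1$ collection. Fundamenta Mathematicae \textbf{186}(1), 79--84 (2005)

\bibitem{WC}
Wegman, M.N., Carter, J.L.: New hash functions and their use in authentication and set equality. Journal of Computer and System Sciences \textbf{22}(3), 265--279 (1981)

\bibitem{WP}
Wilkie, A.J., Paris, J.B.: On the existence of end extensions of models of bounded induction. In: Logic, Methodology and Philosophy of Science VIII, pp. 143--161. North-Holland, Amsterdam (1989)

\end{thebibliography}

\end{document}
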